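\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Semileptonic $B_c\to\eta_c$ transitions and $R(\eta_c)$ from a spin identity
and lattice $B_c\to J/\psi$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio $R(J/\psi)$ is now known from lattice QCD to one per cent, while the
$B_c\to\eta_c\ell\nu$ rates inferred from the same calculations are uncertain by
$25$--$30\%$. We derive an exact identity between the connected $B_c\to\eta_c$ and
$B_c\to J/\psi$ three-point functions, whose remainder involves only two of the eight
spin components of a charm propagator. Through second order in the quark velocity,
this remainder comes from hard vertex corrections and the spin--spin force alone. No
expansion in the spectator mass over the charm mass is made. Combined with two Ward
identities, the relation gives the $B_c\to\eta_c$ form factors without tensor form
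factors as input. In the standard model we find $R(\eta_c)=0.328(11)$,
$BR(B_c\to\eta_c\mu\nu)=5.8(5)\times10^{-3}$ and
$BR(B_c\to\eta_c\tau\nu)=1.91(13)\times10^{-3}$. Compared with the best previous
lattice-based analysis, the relative errors of the branching ratios fall by more than a
factor of three, and that of $R(\eta_c)$ falls from $4.8\%$ to $3.5\%$. The theory
errors are power-counting estimates.
\end{abstract}
\maketitle

\section{Introduction}

In the standard model (SM) the three charged leptons have the same weak couplings.
Semitauonic $b\to c$ decays test this property through the ratios
$R(H)=BR(H_b\to H\tau\nu)/BR(H_b\to H\mu\nu)$. The averages $R(D)=0.358(24)$ and
$R(D^*)=0.281(11)$ exceed the SM values $0.296(4)$ and $0.254(5)$ \cite{HFLAV}, so it is
natural to repeat the test with a charm spectator.

Azizi, Sarac and Sundu \cite{ASS} computed the $B_c\to J/\psi,\eta_c$ form factors with
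three-point QCD sum rules. They found $R(J/\psi)=0.25(1)$ and
$R(\eta_c)=0.36^{+0.05}_{-0.03}$. The $J/\psi$ channel has since been computed on the
lattice \cite{HPQCD20}. The latest results for the $\tau$ mode are \cite{Harrison}
\begin{equation}
R(J/\psi)=0.2597(27),\quad A_{\lambda_\tau}=0.5093(42),\quad
A_{FB}=-0.0567(61),\quad F_L=0.4421(55).
\label{lat}
\end{equation}
The new LHCb value, $R(J/\psi)=0.51\pm0.12\pm0.08$, is $1.8\sigma$ higher \cite{LHCb}.

For the $\eta_c$ there are only preliminary lattice results \cite{Colquhoun}. They were
used in dispersive analyses \cite{BL,MS}. Other determinations use light-cone sum rules
\cite{Leljak}, Schwinger functions \cite{Yao}, light-front models \cite{Choi} or
nonrelativistic QCD (NRQCD) at large recoil \cite{Shi}. To our knowledge the most
precise prediction of the ratio is that of Biswas, Nandi and Sahoo \cite{BNS}. They
combine the lattice $J/\psi$ form factors with spin symmetry and NRQCD, and obtain
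\begin{equation}
R(\eta_c)=0.292(14),\quad BR(\eta_c\mu\nu)=6.51(1.97)\times10^{-3},\quad
BR(\eta_c\tau\nu)=1.90(49)\times10^{-3}.
\end{equation}
Their symmetry input carries an uncertainty of about $30\%$.

The idea of relating the two channels by spin symmetry is due to Jenkins, Luke, Manohar
and Savage \cite{JLMS}, and recoil terms were added in Ref.~\cite{KLO}. Closest to the
present work are the relations of Colangelo et al.\ \cite{Colangelo}. These hold near
zero recoil and were applied at first order in $1/m_Q$, without radiative corrections.
Spectator-model relations of a similar kind go back to Stech and Soares
\cite{Stech,Soares}.

The difficulty is that the spectator is as heavy as the final quark. Powers of its mass
over $m_c$ are therefore not suppressed by the quark velocity $v_Q$. We use an identity
that holds to all orders in this ratio and shows which interactions break it. We then
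evaluate the breaking terms one by one.

Section II derives the relations between the form factors. Section III fixes their
parameters from Eq.~(\ref{lat}) and gives the rates and the error budget. Section IV
compares the results with earlier work and states their limitations.

\section{Form Factors of the $B_c\to J/\psi\,\ell\nu$ and $B_c\to\eta_c\,\ell\nu$ transitions}

\subsection{Amplitudes and Ward identities}

Let $M,v$ be the mass and velocity of the $B_c$, and $m,v'$ those of the charmonium. Put
\begin{equation}
w=v\cdot v'=\cosh\Delta,\qquad t=\tanh\frac\Delta2,\qquad u=t^2=\frac{w-1}{w+1},
\qquad g=\frac{M-m}{M+m}.
\end{equation}
The point $q^2=0$ is $u=g^2$. We let the two mesons move along $z$ with rapidities
$\mp\Delta/2$. In the Dirac representation $\gamma^0=\rho_3$,
$\alpha_i=\rho_1\sigma_i$ and $\gamma_5=\rho_1$, where $\rho_i$ and $\sigma_i$ are two
sets of Pauli matrices. At the weak vertex we write
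\begin{equation}
b=e^{-\Delta\alpha_z/4}\Psi,\qquad c=e^{\Delta\alpha_z/4}\Psi',\qquad
\Psi=\binom{\phi}{\chi},\qquad \Psi'=\binom{\phi'}{\chi'} .
\end{equation}
This change of basis splits each field into upper and lower components in the rest frame
of its own meson.

The final state $H$ is the $\eta_c$ or a $J/\psi$ polarized along $x$, $y$ or $z$. To
these four states we assign
\begin{equation}
K_\eta=1,\qquad K_x=\rho_3\sigma_x,\qquad K_y=\rho_3\sigma_y,\qquad K_z=\sigma_z ,
\end{equation}
all of which commute with $\alpha_z$. With
$(\phi_H'^\dagger,\chi_H'^\dagger)=\Psi'^\dagger K_H$, define
\begin{equation}
X_H=\langle\phi_H'^\dagger\phi\rangle,\quad
Y^b_H=-\langle\phi_H'^\dagger\sigma_z\chi\rangle,\quad
Y^c_H=\langle\chi_H'^\dagger\sigma_z\phi\rangle,\quad
Z_H=\langle\chi_H'^\dagger\chi\rangle .
\label{blocks}
\end{equation}
Here $\langle O\rangle=\langle H|O|B_c\rangle/[2\sqrt{Mm}\cosh(\Delta/2)]$. The $x$ and
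$y$ amplitudes are equal by rotational invariance. We label them $T$, and label the $z$
amplitudes $L$.

A Dirac matrix that commutes with $\alpha_z$ is unchanged by the two boosts. One that
anticommutes with it acquires the factor $e^{\Delta\alpha_z/2}$ on the left. With
$Y=Y^b+Y^c$, this gives
\begin{align}
\langle c^\dagger K b\rangle&=X+Z, &
\langle c^\dagger K\rho_3 b\rangle&=\cosh\tfrac\Delta2\,[X-Z+tY],\nonumber\\
\langle c^\dagger K\alpha_z b\rangle&=Y^c-Y^b, &
-\langle c^\dagger K\rho_3\alpha_z b\rangle&=\cosh\tfrac\Delta2\,[t(X-Z)+Y].
\label{currents}
\end{align}
For the $\eta_c$, the left column contains $V^0$ and $V^z$, and the upper right entry is
the scalar density. For $L$, the left column contains $A^z$ and $A^0$, and the lower
right entry is $-\bar c\gamma_5b$. For $H=x$, the right column contains $A^x$ and $iV^y$.
All other entries are tensor currents.

Introduce the ratios
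\begin{equation}
\zeta=\frac ZX=\zeta_0+\zeta_1u,\qquad \omega=\frac{Y}{tX},\qquad
d=\frac{Y^b-Y^c}{tX}.
\end{equation}
The usual heavy-quark form factors \cite{BLPR} are then
\begin{equation}
h_+=X_\eta(1+\zeta^\eta),\quad h_-=X_\eta d_\eta,\quad
h_{A_1}=X_T(1-\zeta^T+\omega_Tu),\quad h_V=X_T(1-\zeta^T+\omega_T).
\label{hs}
\end{equation}
The longitudinal amplitudes are
\begin{align}
h_+^L&\equiv\tfrac12[(w+1)h_{A_1}-(w-1)(h_{A_3}-h_{A_2})]=X_L(1+\zeta^L),\nonumber\\
h_-^L&\equiv\tfrac12(w+1)(h_{A_2}+h_{A_3}-h_{A_1})=X_Ld_L .
\end{align}
With $\delta=h_-/h_+$, the two $\eta_c$ form factors are
\begin{equation}
f_+=\frac{M+m}{2\sqrt{Mm}}\,h_+(1-g\delta),\qquad
f_0=\frac{\sqrt{Mm}\,(w+1)}{M+m}\,h_+\Big(1-\frac{\delta u}{g}\Big).
\label{fp0}
\end{equation}
Thus $R(\eta_c)$ depends only on $\delta$ and on the shape of $h_+$.

In our frame $q^0=(M-m)\cosh\frac\Delta2$ and $q^z=-(M+m)\sinh\frac\Delta2$. Inserting
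Eq.~(\ref{currents}) into the vector and axial Ward identities gives
\begin{align}
(M-m)(1+\zeta^\eta)-(M+m)\,u\,d_\eta&=(m_b-m_c)(1-\zeta^\eta+\omega_\eta u),
\label{WV}\\
(M+m)(1+\zeta^L)-(M-m)\,d_L&=(m_b+m_c)(1-\zeta^L+\omega_L).
\label{WA}
\end{align}
At $u=0$, Eq.~(\ref{WV}) fixes $\zeta_0^\eta$ in terms of masses. Subtracting that
relation leaves
\begin{equation}
d_\eta=-\frac{(m_b-m_c)\,\omega_\eta-(M-m+m_b-m_c)\,\zeta_1^\eta}{M+m}.
\label{deta}
\end{equation}
No approximation has been made so far. An error in $\omega_\eta$ enters $d_\eta$
multiplied by only $0.37$, and $Z$ is proportional to $1/(m_bm_c)$.

\subsection{The spin identity}

Work in the charmonium rest frame. Annihilate the final meson with
$\chi'^\dagger\sigma_H\phi'$, where $\sigma_\eta=1$, and create the $B_c$ with any
interpolating operator. In a fixed gluon field, the charm propagator from the weak vertex
to the sink is a $2\times4$ matrix,
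\begin{equation}
\langle\phi'(y)\Psi'^\dagger(0)\rangle_A=(U,D),\qquad
U=U_0+U_i\sigma_i,\qquad D=D_0+D_i\sigma_i .
\end{equation}
Any of the operators in Eq.~(\ref{blocks}) has the form $\Psi'^\dagger K_HG\Psi$, with
$G$ independent of $H$. Its connected three-point function is the gauge average
\begin{equation}
C_H=\big\langle{\rm Tr}\,[\sigma_H(U,D)K_H\,G\,\Xi]\big\rangle .
\end{equation}
The $4\times2$ matrix $\Xi$ contains the $b$ propagator, the source and the spectator
propagator, and it is the same for all $H$. We omit the OZI-suppressed contraction in
which the final $c\bar c$ pair annihilates.

For $i=x,y$ one has $\sigma_i(U,D)K_i=(\sigma_iU\sigma_i,-\sigma_iD\sigma_i)$. For $i=z$
the minus sign is absent. Conjugation by $\sigma_i$ preserves $1$ and $\sigma_i$ and
reverses the other two Pauli matrices. Hence
\begin{equation}
\sigma_xU\sigma_x+\sigma_yU\sigma_y-\sigma_zU\sigma_z=U-4U_z\sigma_z,\qquad
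-\sum_i\sigma_iD\sigma_i=D-4D_0 .
\end{equation}
It follows that
\begin{equation}
\boxed{\,C_\eta-(C_x+C_y-C_z)=4\,\big\langle{\rm Tr}\,[(U_z\sigma_z,\,D_0)\,G\,\Xi]
\big\rangle\,}
\label{identity}
\end{equation}
for every recoil and all quark masses.

Suppose first that $U_i=D_0=0$. The four two-point functions then coincide, so the states
have equal masses and residues, and Eq.~(\ref{identity}) carries over to the matrix
elements. Moreover, $X$ and $Y^b$ involve only $U$, which is now a multiple of the unit
matrix. Therefore
\begin{equation}
X_\eta=X_T=X_L,\qquad \omega_\eta=2\omega_T-\omega_L,\qquad
d_\eta=2d_T-d_L,\qquad \zeta^\eta=2\zeta^T-\zeta^L .
\label{relations}
\end{equation}
One consequence is $f_++A_0=2T_1$. This is a transition analogue of the quark-model
saturation of the Soffer bound \cite{Soffer}. Nothing has been assumed about $\Xi$, so
the $B_c$ wave function, its boost and the spectator's Wigner rotation are all included.

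At first order in $1/m_Q$ the result is implicit in known formulas. In the notation of
Ref.~\cite{BLPR}, the $1/m_c$ part of $d_\eta=2d_T-d_L$ reads $L_4=3L_5-(w+1)L_6$. This
holds for $L_4=2\eta-1$, $L_5=-1$ and $(w+1)L_6=-2(1+\eta)$, whatever the subleading
Isgur--Wise function $\eta(w)$ is.

\subsection{Terms that break the identity}

We now use NRQCD power counting \cite{Lepage}. Hard gluons at the weak vertex are moved
into matching coefficients. From here on, Eqs.~(\ref{blocks})--(\ref{deta}) refer to the
tree-level NRQCD currents, and $m_{b,c}$ are pole masses.

Through relative order $v_Q^2$, the lower charm component is obtained from the upper one
by operators of the form $\boldsymbol\sigma\cdot\mathbf O$. Here $\mathbf O$ is built
from the covariant momentum $\boldsymbol\pi$, from $\boldsymbol\pi^2$ and from the
chromoelectric field. The first spin scalar, $\boldsymbol\pi\cdot\mathbf B$, is of higher
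order. So $D_0$ vanishes at this order whenever $U_i$ does.

The charm spin enters the charmonium Hamiltonian at this order through the spin--orbit
and spin--spin potentials. The former annihilates an $S$ wave. Only the spin--spin force,
with its scalar and tensor parts, remains. The tensor part does not act on the $\eta_c$.
It also cancels at first order in $(2X_T+X_L)/3$, because it is traceless.

We therefore need three corrections: $\zeta_1$, the spin--spin terms and the matching
coefficients. The first two are evaluated at leading order with
\begin{equation}
\psi(r)\propto e^{-(r/a)^p},\qquad p=\tfrac32 ,
\end{equation}
which lies between the Coulomb ($p=1$) and oscillator ($p=2$) shapes. This ansatz is used
for corrections only. The dominant recoil dependence comes from the lattice. We take
$m_b=4.8$~GeV and $m_c=1.4$~GeV. The spectator inertia, an average of $M-m_b$ and
$m-m_c$, is $\bar\Lambda=1.55$~GeV. The relative coordinate receives the momentum
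$\mathsf q=\bar\Lambda\Delta$, so $\mathsf q^2\simeq4\bar\Lambda^2u$.

\emph{The amplitude $Z$.} Substitute $\chi=\boldsymbol\sigma\cdot\mathbf k\,\phi/2m_b$
and $\chi'=\boldsymbol\sigma\cdot\mathbf k'\phi'/2m_c$. Then $4m_bm_c\zeta$ equals
$\overline{k_z'k_z}+\overline{k_\perp^2}$ for the $\eta_c$, $\overline{k_z'k_z}$ for $T$,
and $\overline{k_z'k_z}-\overline{k_\perp^2}$ for $L$. For equal radii the bar means
$\overline{k_i'k_j}=\int\partial_i\psi\,\partial_j\psi\,e^{i\mathsf qz}
/\int\psi^2e^{i\mathsf qz}$.

Let $A=\langle k^2\rangle\langle r^2\rangle$ and $B=\langle(r\psi'/\psi)^2\rangle$.
Expanding in $\mathsf q$ gives
\begin{equation}
\overline{k_z'k_z}=\frac{\langle k^2\rangle}3+\mathsf q^2\Big(\frac A{18}-\frac B{10}\Big),
\qquad
\overline{k_\perp^2}=\frac{2\langle k^2\rangle}3+\mathsf q^2\Big(\frac A9-\frac B{15}\Big).
\end{equation}
For our wave function,
$A=p^2\Gamma(2+1/p)\Gamma(5/p)/[4\Gamma(3/p)^2]=2.35$ and $B=3(3+p)/4=3.375$. Hence
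\begin{equation}
\zeta_1^\eta=-0.061,\qquad \zeta_1^T=-0.074,\qquad \zeta_1^L=-0.087 .
\label{zetas}
\end{equation}
We assign $\pm0.04$ to each. This is twice the change in $\zeta_1^\eta$ for
$p=1.25$--$1.75$, to allow for relativistic corrections.

Equation~(\ref{WV}) gives $\zeta_0^\eta=0.016$, and $\zeta_0^T=-\zeta_0^L=\zeta_0^\eta/3$.
These constants change $\delta$ by less than $0.005$, and we keep them only in the
normalization.

\emph{The spin--spin force.} Let the $B_c$ and the charmonium have radii $a_B$ and $a_f$.
The product of their wave functions has the same form, with
$a^{-p}=a_B^{-p}+a_f^{-p}$. Put $\xi=(a/a_B)^p$. Since
$\psi_f\nabla\psi_B=\xi\nabla(\psi_f\psi_B)$, at leading order and for any $\mathsf q$
\begin{equation}
\omega=\bar\Lambda\Big(\frac{\xi}{m_b}+\frac{1-\xi}{m_c}\Big).
\label{omegaNR}
\end{equation}
For a nearly logarithmic potential, radii scale as the inverse square root of the reduced
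mass. This gives $a_f/a_B=1.24$ and $\xi=0.58$.

The scalar spin--spin force makes the $\eta_c$ smaller than the $J/\psi$ by a factor
$e^{-\epsilon}$. Being of short range, it mixes the $1S$ and $2S$ levels. The relative
mixing angle follows from the two hyperfine splittings and the level spacing \cite{PDG}:
\begin{equation}
\theta=\frac{\sqrt{113\times48}~{\rm MeV}}{605~{\rm MeV}}=0.122 .
\end{equation}
Two wave functions whose radii differ by $e^{\epsilon}$ have overlap
$[\cosh(p\epsilon/2)]^{-3/p}\simeq1-3p\epsilon^2/8$. Equating this to $1-\theta^2/2$
gives $\epsilon=0.115$.

The slope of $X$ is proportional to $a^2$, so it decreases by the fraction
$2(1-\xi)\epsilon$. The parameter $\xi$ decreases by $p\xi(1-\xi)\epsilon$. With the
slope $\beta\simeq6$ in $u$ found below, the decrease in slope and the shift in
$\omega_\eta$ are
\begin{equation}
\beta_{\rm hf}=0.60(25),\qquad \omega_{\rm hf}=0.03(4).
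\label{hf}
\end{equation}
The $40\%$ error on $\beta_{\rm hf}$ allows for corrections of relative order
$v_Q^2\simeq0.3$ and for describing the distortion as a dilation. The error on
$\omega_{\rm hf}$ also covers the tensor force. The effect of that force on the slope of
$X_L/X_T$ has no fixed sign in our treatment, and we allow $\pm0.25$ for it.

\emph{Matching coefficients.} We use the one-loop functions $C_{V_i}(w)$ and $C_{A_i}(w)$
collected in Ref.~\cite{BLPR}. They multiply $\hat\alpha=\alpha_s/\pi=0.083$. Their
transverse combinations obey $C_{V_1}-C_{A_1}=\frac43\Delta/\sinh\Delta$. The corrections
to $h_\pm$ and $h_\pm^L$ are
\begin{align}
a_+&=C_{V_1}+\tfrac{w+1}2(C_{V_2}+C_{V_3}), & a_-&=\tfrac{w+1}2(C_{V_2}-C_{V_3}),\nonumber\\
a_+^L&=C_{A_1}+\tfrac{w-1}2(C_{A_2}-C_{A_3}), & a_-^L&=\tfrac{w+1}2(C_{A_2}+C_{A_3}).
\end{align}
At $w=1$ and $m_c/m_b=0.29$ one has $a_-=-0.26$ and $a_-^L=-0.78$. The $w$ derivatives
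are $(a_+-C_{A_1})'=-0.525$ and $(a_+^L-C_{A_1})'=-0.81$.

These functions depend on the velocities of the quarks, not those of the mesons. We
neglect the spread of the quark momenta inside these $O(\alpha_s)$ terms. The quarks then
have relative rapidity $\kappa\Delta$, with $\kappa=1+\omega_T$, and mean rapidity
$-d\Delta/2$. Boosting from their Breit frame adds $\hat\alpha\kappa a_-$ to $\delta$. It
also adds $\hat\alpha\,[2\kappa^2(a_+-C_{A_1})'+\kappa d\,a_-]\,u$ to
$\ln(h_+/h_{A_1})$. The same holds for $L$.

\emph{Working relations.} Write
\begin{equation}
h_{A_1}\propto e^{-\beta u},\quad \frac{h_+^L}{h_{A_1}}=e^{\lambda u},\quad
\frac{h_V}{h_{A_1}}=R_1(u),\quad \frac{h_-^L}{h_+^L}=\delta_L,\quad
h_+\propto e^{-\beta_\eta u},
\end{equation}
with $\delta$ and $\delta_L$ constant. The next terms in $u$ are included among the
errors. Equations (\ref{hs}), (\ref{WA}), (\ref{deta}) and (\ref{relations}), with the
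three corrections, give
\begin{align}
R_1(0)&=(1+\tfrac43\hat\alpha)(1+\omega_T), \qquad\qquad
d_L=\delta_L+0.78\,\hat\alpha\kappa,\nonumber\\
\lambda&=-\omega_T+\zeta_1^T+\zeta_1^L-\hat\alpha\kappa(1.62\,\kappa+0.78\,d_L),
\label{work1}\\
\omega_L&=\frac{M+m_{J/\psi}-(M-m_{J/\psi})\,d_L}{m_b+m_c}-1,\qquad
\omega_\eta=2\omega_T-\omega_L+\omega_{\rm hf},\nonumber\\
\delta&=d_\eta-0.26\,\hat\alpha\kappa,\nonumber\\
\beta_\eta&=\beta+\omega_T-\zeta_1^T-\zeta_1^\eta
+\hat\alpha\kappa(1.05\,\kappa+0.26\,d_\eta)-\beta_{\rm hf}.
\label{work2}
\end{align}
The logarithmic slope of $R_1$ is
$-\omega_T+\zeta_1^T\omega_T/\kappa-8\hat\alpha\kappa^2/(9+12\hat\alpha)\simeq-0.8$.
Only three parameters are left: $\beta$, $R_1(0)$ and $\delta_L$.

\emph{Normalization.} At zero recoil the vector current is protected against first-order
symmetry breaking \cite{Luke,BSUV}. Each upper component is rescaled by
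$1-(\boldsymbol\sigma\cdot\boldsymbol\pi)^2/8m_Q^2$. Adding $Z$ gives
\begin{equation}
h_+\big|_{w=1}=\eta_V\Big[1-\zeta_0^\eta\frac{(m_b-m_c)^2}{2m_bm_c}\Big]
\Big[1-\frac{3p}8\ln^2\frac{a_f}{a_B}\Big]=0.99(2).
\label{norm}
\end{equation}
Here $\eta_V=1.022(4)$ \cite{Czarnecki}. We used $\ln(a_f/a_B)=0.18(5)$, which spans the
values with and without the hyperfine contraction of the $\eta_c$. The brackets are
$0.986$ and $0.982(10)$, and the rest of the error allows for $O(\alpha_sv_Q^2)$ terms.

\section{Numerical Analyses}

We use $M=6.2745$~GeV, $m_{J/\psi}=3.0969$~GeV, $m_{\eta_c}=2.9841$~GeV,
$m_\tau=1.7769$~GeV and $\tau_{B_c}=0.510(9)$~ps \cite{PDG}. We take
$\eta_{\rm EW}=1.0062$ \cite{HPQCD20} and, as in Ref.~\cite{BNS}, $|V_{cb}|=0.0403(5)$.

Let $Q=q^2/(M+m)^2=(g^2-u)/(1-u)$ and $y=m_\ell^2/q^2$. In our variables the standard
helicity formula \cite{HPQCD20} becomes
\begin{equation}
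\Gamma_\ell=\frac{2G_F^2|\eta_{\rm EW}V_{cb}|^2m^3(M+m)^2}{3\pi^3}\,h_0^2\,I_\ell,\qquad
I_\ell=\int_0^{t_\ell}\frac{t^2(1-y)^2\,dt}{(1-u)^5}\,\hat h^2
\Big[\Big(1+\frac y2\Big){\cal T}+\frac{3y}2\,{\cal S}\Big].
\label{rate}
\end{equation}
The upper limit is the point $y=1$, and $h_0$ is $h_+$ or $h_{A_1}$ at zero recoil. The
integrands are
\begin{align}
\eta_c:&\quad \hat h=e^{-\beta_\eta u},\quad {\cal T}=u(1-g\delta)^2,\quad
{\cal S}=(g-\delta u)^2,\nonumber\\
J/\psi:&\quad \hat h=e^{-\beta u},\quad {\cal T}=2Q(1+uR_1^2)+{\cal T}_0,\quad
{\cal T}_0=e^{2\lambda u}(g-\delta_Lu)^2,\quad
{\cal S}=e^{2\lambda u}u(1-g\delta_L)^2 .
\end{align}
The angular observables follow by changing the square bracket in $I_\tau$ and dividing
by $I_\tau$:
\begin{itemize}
\item for $A_{\lambda_\tau}$, replace it by $(1-y/2){\cal T}-3y{\cal S}/2$;
\item for $A_{FB}$, replace it by $-3tQR_1+\frac32y\sqrt{{\cal T}_0{\cal S}}$;
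\item for $F_L$, replace ${\cal T}$ by ${\cal T}_0$.
\end{itemize}

The integrals were evaluated by hand with the five positive nodes of the ten-point
Gauss--Legendre rule. Table~\ref{tab:quad} lists the terms. The quadrature error of the
rates is about $0.1\%$ or less.

The muon mass is included to first order in $m_\mu^2$. One adds
$\frac32y({\cal S}-{\cal T})$ to the massless bracket and subtracts
$3m_\mu^2(dI/dq^2)_{q^2=0}$. The resulting change is $-0.28\%$ for the $\eta_c$ and
$-0.41\%$ for the $J/\psi$. The latter agrees with Ref.~\cite{HPQCD20}.

\begin{table}[h]
\begin{tabular}{|l|ccccc|c|}
\hline
$t/t_\ell$ & 0.14887 & 0.43340 & 0.67941 & 0.86506 & 0.97391 & sum\\
weight & 0.29552 & 0.26927 & 0.21909 & 0.14945 & 0.06667 & 1\\ \hline
$J/\psi$, $m_\ell=0$ & 0.859 & 5.454 & 7.466 & 4.953 & 1.714 & 20.446\\
$J/\psi$, $\tau$ & 0.282 & 1.767 & 2.219 & 0.974 & 0.047 & 5.289\\
$\eta_c$, $m_\ell=0$ & 0.010 & 0.537 & 2.026 & 2.771 & 1.652 & 6.996\\
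$\eta_c$, $\tau$ & 0.053 & 0.496 & 1.011 & 0.686 & 0.045 & 2.292\\ \hline
\end{tabular}
\caption{Weighted contributions to $10^4I_\ell$ at the central values of
Eqs.~(\ref{fit}) and (\ref{etapar}), with $\lambda=-1.10$ and $R_1=R_1(0)e^{-0.8u}$.}
\label{tab:quad}
\end{table}

Matching the first three numbers in Eq.~(\ref{lat}), with $\lambda$ constrained by
Eq.~(\ref{work1}), gives
\begin{equation}
\beta=6.05(27),\qquad R_1(0)=1.81(8),\qquad \delta_L=-0.60(9),
\label{fit}
\end{equation}
and $\lambda=-1.10$. At this point $R(J/\psi)=0.2597$, $A_{\lambda_\tau}=0.5095$ and
$A_{FB}=-0.0571$. Table~\ref{tab:jac} gives the derivatives needed to propagate errors.

Two checks are available. The fourth observable was not fitted, and we obtain $F_L=0.444$
against the lattice value $0.4421(55)$. This is a weak test, since $F_L$ and
$A_{\lambda_\tau}$ probe similar combinations. Also, the fit gives $\omega_T=0.63(7)$,
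while the leading-order formula (\ref{omegaNR}) gives $0.65$.

\begin{table}[h]
\begin{tabular}{|c|cccc|}
\hline
 & $\partial/\partial\beta$ & $\partial/\partial R_1(0)$ & $\partial/\partial\delta_L$
 & $\partial/\partial\lambda$\\ \hline
$\ln R(J/\psi)$ & $0.044$ & $-0.015$ & $0.051$ & $-0.031$\\
$A_{\lambda_\tau}$ & $0.005$ & $0.005$ & $0.062$ & $-0.009$\\
$A_{FB}$ & $-0.002$ & $-0.097$ & $-0.056$ & $0.012$\\
$F_L$ & $-0.003$ & $-0.023$ & $-0.063$ & $0.018$\\ \hline
\end{tabular}
\caption{Derivatives of the $J/\psi$ observables near the fitted point.}
\label{tab:jac}
\end{table}

The working relations now give, in turn, $d_L=-0.494$, $\omega_L=0.765$,
$\omega_\eta=0.525$ and $d_\eta=-0.237$. Hence
\begin{equation}
\beta_\eta=6.44(42),\qquad \delta=-0.27(6).
\label{etapar}
\end{equation}
Together with Eqs.~(\ref{fp0}) and (\ref{norm}), these numbers specify $f_+$ and $f_0$
over the whole physical range.

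To estimate the truncation in $u$, multiply all form factors by $e^{\gamma u^2}$ and
replace $\delta$ by $\delta+\delta_1u$. We allow $\gamma=\pm4$. For comparison, the
non-Gaussian term of our wave function is $0.07\beta^2\simeq3$. We allow
$\delta_1=\pm0.25$, which changes $\delta$ by a fraction of about $u$, as expected of a
relativistic correction.

Taking moments of the integrands gives $\partial\ln R(J/\psi)/\partial\gamma=-0.005$. For
small shifts, denoted by ${\rm d}$, the $\eta_c$ widths change by
\begin{align}
{\rm d}\ln\Gamma_\mu&=-0.169\,{\rm d}\beta_\eta-0.649\,{\rm d}\delta
+0.016\,\gamma-0.055\,\delta_1,\nonumber\\
{\rm d}\ln\Gamma_\tau&=-0.090\,{\rm d}\beta_\eta-0.395\,{\rm d}\delta
+0.005\,\gamma-0.020\,\delta_1 .
\label{lin}
\end{align}
Table~\ref{tab:err} gives the error budget. For each variation the $J/\psi$ parameters
are readjusted to reproduce the lattice observables. The one-loop terms are varied by
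$40\%$, both through $\hat\alpha$ and separately in the two slopes. This allows for higher
orders and for the neglected momentum spread.

\begin{table}[h]
\begin{tabular}{|l|r|r|r|}
\hline
Variation & ${\rm d}\beta_\eta$ & ${\rm d}\delta$ & ${\rm d}\ln R(\eta_c)$ in \%\\ \hline
$R(J/\psi)+0.0027$ & $0.27$ & $0.000$ & $2.1$\\
$A_{\lambda_\tau}+0.0042$ & $-0.13$ & $0.012$ & $-0.7$\\
$A_{FB}+0.0061$ & $-0.055$ & $0.039$ & $0.6$\\ \hline
$\beta_{\rm hf}+0.25$ & $-0.25$ & $0$ & $-2.0$\\
$\omega_{\rm hf}+0.04$ & $0$ & $-0.015$ & $-0.4$\\
tensor force, $\lambda+0.25$ & $0.075$ & $-0.013$ & $0.3$\\
$\zeta_1^\eta+0.04$ & $-0.04$ & $0.029$ & $0.4$\\
$\zeta_1^T+0.04$ & $-0.015$ & $-0.002$ & $-0.2$\\
$\zeta_1^L+0.04$ & $0.025$ & $-0.002$ & $0.1$\\
$m_b+m_c$ raised by $0.2$~GeV in $\omega_L$ & $0$ & $-0.020$ & $-0.5$\\
$\hat\alpha$ raised by $40\%$ & $-0.014$ & $0.029$ & $0.6$\\
one-loop term, $\beta_\eta+0.09$ & $0.09$ & $0$ & $0.7$\\
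one-loop term, $\lambda+0.12$ & $0.076$ & $-0.006$ & $0.4$\\
$\gamma=4$ & $0.46$ & $0$ & $-0.8$\\
$\delta_1=0.25$ & $0$ & $0$ & $0.9$\\ \hline
Total in quadrature & & & $3.5$\\ \hline
\end{tabular}
\caption{Error budget. The errors in Eq.~(\ref{etapar}) refer to $\gamma=\delta_1=0$.}
\label{tab:err}
\end{table}

The ratio is
\begin{equation}
\boxed{\,R(\eta_c)=0.328\pm0.007_{\rm lattice}\pm0.009_{\rm theory}=0.328(11)\,}
\end{equation}
The widths are
\begin{equation}
\frac{\Gamma_\mu}{|\eta_{\rm EW}V_{cb}|^2}=4.56(39)\times10^{-12}~{\rm GeV},\qquad
\frac{\Gamma_\tau}{|\eta_{\rm EW}V_{cb}|^2}=1.50(9)\times10^{-12}~{\rm GeV}.
\end{equation}
Their errors follow from Eq.~(\ref{lin}) and Table~\ref{tab:err}, with a further $4\%$
from Eq.~(\ref{norm}). Table~\ref{tab:BR} gives the branching ratios, which also include
the errors of $|V_{cb}|$ and $\tau_{B_c}$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
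\hline
 & This work & \cite{ASS} & \cite{BNS} & \cite{Leljak} & \cite{BL} & \cite{MS}\\ \hline
$f_+(0)$ & $0.52(3)$ & $0.46^{+0.09}_{-0.13}$ & $0.57(10)$ & -- & -- & --\\
$10^3\,BR(\eta_c\mu\nu)$ & $5.8(5)$ & $5.6^{+1.9}_{-2.3}$ & $6.51(1.97)$
 & $8.2^{+1.2}_{-1.1}$ & -- & --\\
$10^3\,BR(\eta_c\tau\nu)$ & $1.91(13)$ & $2.1^{+0.4}_{-0.6}$ & $1.90(49)$
 & $2.6^{+0.6}_{-0.5}$ & -- & --\\
$R(\eta_c)$ & $0.328(11)$ & $0.36^{+0.05}_{-0.03}$ & $0.292(14)$ & $0.32(2)$
 & $0.29(5)$ & $0.31^{+0.04}_{-0.02}$\\ \hline
\end{tabular}
\caption{Comparison with earlier predictions for $B_c\to\eta_c\ell\nu$.}
\label{tab:BR}
\end{table}

\section{Discussion and Conclusions}

We have related the $B_c\to\eta_c$ and $B_c\to J/\psi$ amplitudes through the exact
identity (\ref{identity}). It removes the spin-independent dynamics and the spectator's
Wigner rotation from the comparison of the two channels. The Ward identities then turn it
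into a prediction for $f_0/f_+$ that needs only vector and axial input.

The relative errors of $f_+(0)$ and of the two branching ratios are $6\%$, $9\%$ and
$7\%$. In Ref.~\cite{BNS} they are $17\%$, $30\%$ and $26\%$, and the central values
agree with ours. Part of this gain comes from the zero-recoil normalization
(\ref{norm}), and the rest from the control of $\beta_\eta$ and $\delta$. Some model
calculations quote errors of $10$--$20\%$ for the muonic rate. However, the central
values compiled in Ref.~\cite{ASS} differ by more than a factor of three, so those errors
do not include the model dependence.

For $R(\eta_c)$ the error is about a third of that in Ref.~\cite{ASS}. The gain over
Ref.~\cite{BNS} is modest, from $4.8\%$ to $3.5\%$, and our central value is higher by
two combined standard deviations. It agrees with Refs.~\cite{ASS,Leljak,BL,MS} and lies
at the top of the light-front range $0.293$--$0.328$ \cite{Choi}. A future change in the
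lattice input can be followed through
$R(\eta_c)\simeq0.328\,[R(J/\psi)/0.2597]^{2}$, with the angular observables held fixed.

The limitations are as follows.
\begin{itemize}
\item Equations (\ref{WV})--(\ref{deta}) are exact, and Eq.~(\ref{identity}) is exact
for connected correlators. The numerical predictions are effective-theory results. Their
theory errors are estimates and not bounds.
\item We treated the three lattice inputs as uncorrelated. With the least favourable
correlations, the error of $R(\eta_c)$ would be $4.3\%$.
\item The least certain input is $\beta_{\rm hf}$. The quenched $\eta_c$ and $J/\psi$
charge radii are equal within a few per cent \cite{Dudek}, which favours the lower end of
its range. The preliminary results of Ref.~\cite{Colquhoun}, which we have not used,
point to $f_+(0)$ near $0.6$. That favours the opposite direction and a smaller
$R(\eta_c)$.
\item We have not improved the lattice value of $R(J/\psi)$, which is our input. Like
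that value, our results omit long-distance QED effects.
\end{itemize}

The correlator $C_\eta$ is built from the same kinds of propagators as $C_{x,y,z}$. A
lattice calculation of the remainder in Eq.~(\ref{identity}) would therefore test
Eq.~(\ref{hf}) directly. A measurement of $R(\eta_c)$ would complement that of
$R(J/\psi)$, because the $\eta_c$ mode involves the vector and scalar quark currents but
not the axial one.

\begin{thebibliography}{99}
\bibitem{HFLAV} HFLAV averages, as quoted in G.~Balt\`a, A.~Crivellin, J.~Matias and
M.~Novoa-Brunet, arXiv:2609.40072.
\bibitem{ASS} K.~Azizi, Y.~Sarac and H.~Sundu, arXiv:1904.08267.
\bibitem{HPQCD20} J.~Harrison, C.~T.~H.~Davies and A.~Lytle, arXiv:2007.06956 and
arXiv:2007.06957.
\bibitem{Harrison} J.~Harrison, arXiv:2503.15090.
\bibitem{LHCb} R.~Aaij et al.\ (LHCb), arXiv:2606.10018.
\bibitem{Colquhoun} B.~Colquhoun et al.\ (HPQCD), arXiv:1611.01987; A.~Lytle et al.,
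arXiv:1605.05645.
\bibitem{BL} A.~Berns and H.~Lamm, arXiv:1808.07360.
\bibitem{MS} C.~W.~Murphy and A.~Soni, arXiv:1808.05932.
\bibitem{Leljak} D.~Leljak, B.~Meli\'c and M.~Patra, arXiv:1901.08368.
\bibitem{Yao} Z.-Q.~Yao, D.~Binosi, Z.-F.~Cui and C.~D.~Roberts, arXiv:2104.10261.
\bibitem{Choi} H.-M.~Choi and B.~Pandya, arXiv:2611.10407.
\bibitem{Shi} B.-X.~Shi, arXiv:2611.40172.
\bibitem{BNS} A.~Biswas, S.~Nandi and S.~Sahoo, arXiv:2607.05527.
\bibitem{JLMS} E.~Jenkins, M.~Luke, A.~V.~Manohar and M.~J.~Savage,
Nucl.\ Phys.\ B {\bf 390}, 463 (1993).
\bibitem{KLO} V.~V.~Kiselev, A.~K.~Likhoded and A.~I.~Onishchenko,
Nucl.\ Phys.\ B {\bf 569}, 473 (2000).
\bibitem{Colangelo} P.~Colangelo, F.~De Fazio, F.~Loparco, N.~Losacco and
M.~Novoa-Brunet, arXiv:2205.08933.
\bibitem{Stech} B.~Stech, arXiv:hep-ph/9502378.
\bibitem{Soares} J.~M.~Soares, Phys.\ Rev.\ D {\bf 54}, 6837 (1996).
\bibitem{BLPR} F.~U.~Bernlochner, Z.~Ligeti, M.~Papucci and D.~J.~Robinson,
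Phys.\ Rev.\ D {\bf 95}, 115008 (2017), and references therein.
\bibitem{Soffer} J.~Soffer, Phys.\ Rev.\ Lett.\ {\bf 74}, 1292 (1995).
\bibitem{Lepage} G.~P.~Lepage, L.~Magnea, C.~Nakhleh, U.~Magnea and K.~Hornbostel,
Phys.\ Rev.\ D {\bf 46}, 4052 (1992).
\bibitem{PDG} S.~Navas et al.\ (Particle Data Group),
Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
\bibitem{Luke} M.~E.~Luke, Phys.\ Lett.\ B {\bf 252}, 447 (1990).
\bibitem{BSUV} I.~Bigi, M.~Shifman, N.~Uraltsev and A.~Vainshtein,
Phys.\ Rev.\ D {\bf 52}, 196 (1995).
\bibitem{Czarnecki} A.~Czarnecki, Phys.\ Rev.\ Lett.\ {\bf 76}, 4124 (1996).
\bibitem{Dudek} J.~J.~Dudek, R.~G.~Edwards and D.~G.~Richards, arXiv:hep-ph/0601137.
\end{thebibliography}

\end{document}
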